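\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}

\usepackage{amsthm,mathrsfs,braket}

\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}

\newcommand{\mathd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\hilbert}{\mathscr{H}}
\newcommand{\dom}{\mathscr{Q}}
\newcommand{\trc}{\mathfrak{T}}
\newcommand{\states}{\mathfrak{S}}

\begin{document}

\title{Thermal Principle of Minimal Dissipation for Infinite-Dimensional Open Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the minimal dissipation approach to quantum thermodynamics to infinite-dimensional
systems with unbounded, non-Markovian generators. We first show that no unitarily invariant
orthogonal projection can achieve this. We then measure the dissipator with an ensemble representing
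the Gibbs state of the very Hamiltonian that is sought. Under a confinement condition, which restricts
neither the size nor the sign of the rates, this self-consistency problem has exactly one solution at
every temperature. The solution requires no reference basis or state and is the limit of its
finite-dimensional truncations. In finite dimensions it tends to the known traceless prescription at
high temperature. We derive the first law and give, in any dimension, necessary and sufficient
conditions for a state-independent second law.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

When a quantum system is strongly coupled to a heat bath, there is no agreed way of dividing its energy
changes into work and heat \cite{Landi2021,Talkner2020}. Colla and Breuer \cite{Colla2022} proposed to
read this division off the exact time-local master equation. They split the generator into a Hamiltonian
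part and a dissipator by making the latter as small as possible in a norm due to Hayden and Sorce
\cite{Hayden2022}. This \textit{principle of minimal dissipation} amounts to choosing traceless Lindblad
operators. It yields a first law, and also a second law if the dynamics is P-divisible and the Gibbs state
of the effective Hamiltonian is an instantaneous fixed point.

The norm is a Haar average and exists only in finite dimensions. The infinite-dimensional case, which
includes every oscillator, is posed as an open problem in Ref.~\cite{Colla2022}. In applications the
ladder operators have been treated as traceless because they are so in each Fock truncation
\cite{Colla2025}. This recipe singles out a basis, and for other Lindblad operators it can diverge.
The closest rigorous results replace the trace by a freely chosen reference operator. For norm-continuous
completely positive semigroups, the splitting is unique once the Lindblad operators have zero mean
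with respect to that reference \cite{Parthasarathy1992,Fagnola2007,vomEnde2024b}. In finite dimensions
this splitting is orthogonal for a weighted scalar product \cite{vomEnde2024a}. However, the Hamiltonian
then depends on the reference, and work and heat depend on the Hamiltonian chosen \cite{Nicacio2023}.
Moreover, exact master equations typically contain unbounded operators and negative rates.

Here, we obtain a unique splitting for such master equations with no free reference. We prove that the
finite-dimensional rule cannot be carried over with its properties intact, so that a modification is
unavoidable. Ours is to regard the Haar measure as an ensemble at infinite temperature, and to replace it by
an ensemble of the Gibbs state of the effective Hamiltonian at the temperature of the bath. The
resulting \textit{thermal principle of minimal dissipation} is a nonlinear problem. Our main result is
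that it has exactly one solution, however strong the dissipation. We further show that the conditions
used in Ref.~\cite{Colla2022} for the second law are necessary as well as sufficient if the law is to hold
independently of the state. An equivalence of this type with P-divisibility has been proved by
Th\'eret, Sugny and Latune for phase-covariant two-level systems \cite{Theret2026}. Ours holds
in any dimension and without symmetry.

Section~\ref{sec:eme} specifies the master equations considered and states the obstruction to a direct
extension. The thermal principle and its properties are the subject of Sec.~\ref{sec:pmd}, and the laws of
thermodynamics that of Sec.~\ref{sec:laws}. Section~\ref{sec:example} treats bosonic modes, and
Sec.~\ref{sec:concl} concludes. The longer proofs are collected in the appendices.

\section{Exact master equations}\label{sec:eme}

We consider a system with a separable Hilbert space $\hilbert$, in contact with a bath at temperature
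$T=1/\beta>0$ (we set $\hbar=\mathrm{k_B}=1$). Its state is assumed to obey a time-local master equation
\begin{equation}\label{tcl}
 \frac{\mathd}{\mathd t}\rho_S(t)=\Lt_t[\rho_S(t)].
\end{equation}
Until Sec.~\ref{sec:laws} the time is fixed and omitted.

To handle unbounded operators we take a self-adjoint $A\geq\mathbb{I}$ with $\Tr\, e^{-sA}<\infty$ for all
$s>0$, for instance $A=\mathbb{I}+a^\dagger a$. Let $\dom$ be the domain of $A^{1/2}$, with norm
$\|\psi\|_A=\|A^{1/2}\psi\|$. The operator $A$ serves only to fix this domain, and any other choice with
the same $\dom$ leads to the same Hamiltonian. In finite dimensions we take $A=\mathbb{I}$.

An \textit{observable} is a Hermitian form $X$ on $\dom$ for which
$\|X\|_A=\sup_\psi|\bra{\psi}X\ket{\psi}|/\|\psi\|_A^2$ is finite. We denote by $\trc$ the space of operators
$\rho=A^{-1/2}\tau A^{-1/2}$ with $\tau$ Hermitian and of trace class, and put $\|\rho\|_{1,A}=\|\tau\|_1$.
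Then $|\Tr\{X\rho\}|\leq\|X\|_A\|\rho\|_{1,A}$. The states in $\trc$ are those with $\Tr\{A\rho\}<\infty$.
They have finite entropy $S(\rho)$ and form a convex set $\states$.

We call an observable \textit{confining} if $X\geq cA-c'$ for some $c>0$ and real $c'$. It then defines a
self-adjoint operator with form domain $\dom$ and, by the min-max principle, has a Gibbs state
$G[X]=e^{-\beta X}/Z\in\states$. For all $\rho\in\states$,
\begin{equation}\label{gibbs}
 \Tr\{X\rho\}-TS(\rho)=-T\ln Z+TS(\rho\|G[X]).
\end{equation}

A \textit{generator} is specified by its matrix elements
\begin{equation}\label{elements}
 \bra{\psi'}\Lt\big[\ket{\psi}\!\bra{\phi}\big]\ket{\phi'},\qquad \psi,\psi',\phi,\phi'\in\dom,
\end{equation}
which are linear in the kets and antilinear in the bras. We require three properties.
First, their modulus is at most a constant times the product of the four norms $\|\cdot\|_A$. The least such
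constant is denoted by $\|\Lt\|_A$. Second, Hermiticity is preserved, which means that exchanging
$\psi\leftrightarrow\phi$ and $\psi'\leftrightarrow\phi'$ conjugates \eqref{elements}.
Third, the trace is preserved, in the sense that
\begin{equation}\label{tracecond}
 \sum_m\bra{e_m}\Lt[\rho]\ket{e_m}=0
\end{equation}
for $\rho\in\trc$ and any eigenbasis $\{e_m\}$ of a confining observable, ordered by energy.
No positivity is assumed.

With the notation $\Ht_X[\rho]=-\im[X,\rho]$ and
$\Dt_L[\rho]=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the main examples are
\begin{equation}\label{class}
 \Lt=\Ht_H+\sum_k\gamma_k\Dt_{L_k}+\Rt,\qquad \sum_k|\gamma_k|L_k^\dagger L_k\leq cA.
\end{equation}
Here $H$ is confining, the rates are real, the constant $c$ is arbitrary, and $\Rt$ is any bounded,
Hermiticity-preserving and trace-annihilating map on the trace class. The bound on \eqref{elements} follows from
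the Cauchy-Schwarz inequality. Equation~\eqref{tracecond} holds because expansions in the basis $\{e_m\}$
converge both in $\hilbert$ and in $\dom$. The class \eqref{class} contains all finite-dimensional
generators. It also contains the exact equations for quantum Brownian motion \cite{Hu1992} and for the
bosonic Fano-Anderson model \cite{Zhang2012,Colla2025} whenever their quadratic Hamiltonian is positive definite.

The generator does not change under the replacement
\begin{equation}\label{gauge}
 L_k\to L_k-\alpha_k,\quad
 H\to H+\sum_k\frac{\gamma_k}{2\im}\big(\alpha_kL_k^\dagger-\alpha_k^*L_k\big).
\end{equation}
One therefore needs a rule which assigns to $\Lt$ a Hamiltonian $K(\Lt)$, up to an additive constant.
In dimension $N<\infty$ the traceless rule $\alpha_k=\Tr\{L_k\}/N$ is linear in $\Lt$. It is
\textit{covariant}, i.e., conjugating $\Lt$ by a unitary conjugates $K(\Lt)$, and it has the
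\textit{shift property} $K(\Lt+\Ht_V)=K(\Lt)+V$. In infinite dimensions these properties conflict
(see Appendix~\ref{app-A} for the proof).

\begin{mythm}\label{thm:nogo}
Let $\hilbert$ be infinite dimensional.

(i) No linear and covariant rule with the shift property assigns a bounded Hamiltonian to every bounded
generator.

(ii) Let $\gamma\neq0$ and $\Lt_f=\Ht_{\omega a^\dagger a+fa^\dagger+f^*a}+\gamma\Dt_a$ with $f\in\mathbb{C}$.
No rule on this family, linear or not, has the shift property and is covariant under displacements.
\end{mythm}

By (i), the Hamiltonian part cannot be defined as the orthogonal projection for any unitarily invariant scalar
product, even for bounded generators. By (ii), a rule for the damped oscillator must either prefer a point of
phase space or give up the shift property. We shall keep covariance.

\section{Thermal principle of minimal dissipation}\label{sec:pmd}

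For unit vectors $\psi,\phi\in\dom$ consider the amplitude
\begin{equation}\label{amplitude}
 \lambda_\Lt(\psi,\phi)=\bra{\psi}\Lt\big[\ket{\psi}\!\bra{\phi}\big]\ket{\phi}.
\end{equation}
For $\Lt=\Ht_X$ it equals $-\im(\langle X\rangle_\psi-\langle X\rangle_\phi)$. In general,
$-\mathrm{Im}\,\lambda_\Lt$ is thus the instantaneous Bohr frequency between the two states.
It is a bounded Hermitian form in each argument separately, and hence extends to a real bilinear form
$\Lambda$ on $\trc$ with
\begin{align}
 &\Lambda\big(\ket{\psi}\!\bra{\psi},\ket{\phi}\!\bra{\phi}\big)=-\mathrm{Im}\,\lambda_\Lt(\psi,\phi),\\
 &|\Lambda(\rho,\eta)|\leq\|\Lt\|_A\|\rho\|_{1,A}\|\eta\|_{1,A}.\label{Lbound}
\end{align}
Preservation of Hermiticity gives $\lambda_\Lt(\phi,\psi)=\lambda_\Lt(\psi,\phi)^*$, and therefore
\begin{equation}\label{skew}
 \Lambda(\rho,\eta)=-\Lambda(\eta,\rho).
\end{equation}
This antisymmetry is the key to our main result.

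For each $\eta\in\states$ we define an observable $K_\eta$, the energy relative to $\eta$, by
\begin{equation}\label{Keta}
 \Tr\{K_\eta\rho\}=\Lambda(\rho,\eta).
\end{equation}
For the generators \eqref{class} we have
$\mathrm{Im}\,\lambda_{\Dt_L}=\mathrm{Im}(\langle L\rangle_\psi\langle L\rangle_\phi^*)$, so that, up to a constant,
\begin{equation}\label{Kexplicit}
 K_\eta=H+\sum_k\frac{\gamma_k}{2\im}\big(\alpha_kL_k^\dagger-\alpha_k^*L_k\big)+B_\eta,
\end{equation}
where $\alpha_k=\Tr\{L_k\eta\}$ and the contribution $B_\eta$ of $\Rt$ is bounded. For $\Rt=0$ this is the
zero-mean splitting of Refs.~\cite{Parthasarathy1992,Fagnola2007,vomEnde2024b}.

To measure the size of a dissipator we use an \textit{ensemble} of $\eta$. By this we mean a probability
measure $\mu$ on the unit vectors of $\dom$, with $\overline{\ket{\psi}\!\bra{\psi}}=\eta$ and
$\overline{\|\psi\|_A^4}<\infty$, such that only the zero observable has vanishing expectation value in almost all
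$\psi$. The overline denotes the average over $\mu$. With two independent random vectors we define
\begin{equation}\label{norm}
 \|\Dt\|_\mu^2=\overline{|\lambda_\Dt(\psi,\phi)|^2}.
\end{equation}
This is a norm, since $\lambda_\Dt$ determines $\Dt$ by polarization in each argument.
The Gibbs state of every confining observable has such an ensemble (see Appendix~\ref{app-B}).

\begin{mylem}\label{lem:min}
For every generator $\Lt$, every ensemble $\mu$ of $\eta$ and every observable $X$,
\begin{equation}\label{pythagoras}
 \|\Lt-\Ht_X\|_\mu^2=\|\Lt-\Ht_{K_\eta}\|_\mu^2+2\,\mathrm{Var}_\mu\langle X-K_\eta\rangle_\psi .
\end{equation}
Hence the dissipator is minimal precisely for $X=K_\eta+\mathrm{const}$.
\end{mylem}

The proof is given in Appendix~\ref{app-B}. Note that the minimizer depends on the ensemble only through
$\eta$. For the Haar measure one has $\eta=\mathbb{I}/N$, and \eqref{Kexplicit} is the Hamiltonian of
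Refs.~\cite{Hayden2022,Colla2022}.

It remains to remove the dependence on $\eta$. We call a confining observable $K$ a \textit{thermal
Hamiltonian} of $\Lt$ if the dissipator $\Lt-\Ht_K$ is minimal for the ensembles of its own Gibbs state.
By Lemma~\ref{lem:min} this means
\begin{equation}\label{selfcons}
 K=K_G+\mathrm{const},\qquad G=G[K].
\end{equation}
In practice one requires the Lindblad operators to have zero mean in $G$.

We say that $\Lt$ is confining if $K_\eta$ is confining for all $\eta\in\states$.
\textit{Every generator of the form \eqref{class} is confining.} Indeed,
$\sum_k|\gamma_k||\alpha_k|^2\leq c\,\Tr\{A\eta\}$. The expectation value of the sum in \eqref{Kexplicit} is
therefore bounded by $c\,(\Tr\{A\eta\})^{1/2}\|\psi\|\,\|\psi\|_A$, which is at most
$\epsilon\|\psi\|_A^2+C_\epsilon\|\psi\|^2$ for any $\epsilon>0$.

\begin{mythm}\label{thm:main}
Let $T>0$. Up to an additive constant, every generator has at most one thermal Hamiltonian, and every
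confining generator has exactly one. Its Gibbs state $G$ satisfies, for all $\rho\in\states$,
\begin{equation}\label{equil}
 \Lambda(\rho,G)-T\big[S(\rho)-S(G)\big]=TS(\rho\|G).
\end{equation}
\end{mythm}

Equation~\eqref{equil} follows from \eqref{gibbs} with $X=K_G$, because $\Lambda(G,G)=0$.
It says that no state has a lower free energy than $G$ when energies are measured relative to $G$.

Uniqueness is now a short step. Let $G$ and $G'$ solve \eqref{selfcons} for generators with forms $\Lambda$
and $\Lambda'$. We write \eqref{equil} for each solution, with $\rho$ equal to the other one, and add the two
equations. By \eqref{skew},
\begin{equation}\label{two}
 T\big[S(G'\|G)+S(G\|G')\big]=(\Lambda-\Lambda')(G',G).
\end{equation}
For equal generators the right-hand side vanishes, so that $G=G'$. Existence is proved in
Appendix~\ref{app-B}.

The argument borrows from game theory. An antisymmetric bilinear form defines a symmetric zero-sum game
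\cite{Fishburn1982}, and $G$ is its entropy-regularized equilibrium, a notion familiar for classical
\cite{McKelvey1995} and finite-dimensional quantum games \cite{Lotidis2023}. Likewise, Lemma~\ref{lem:min} is an
analogue of least-squares ranking from pairwise comparisons \cite{Jiang2011}. What is new here is that the
ambiguity of a master equation has this structure, also for unbounded generators.

The thermal Hamiltonian has the following properties, proved in Appendix~\ref{app-C}.
Limits refer to the normalization $K=K_G$.

\begin{mythm}\label{thm:prop}
Let all generators be confining.

(i) $K$ is covariant. It is additive for independent systems with generators \eqref{class} and $\Rt=0$.

(ii) Suppose that $\Lt=\Ht_X+\Dt$, where $X$ is confining and $\Dt$ obeys detailed balance with respect to
$G[X]$ in the sense of Eq.~\eqref{db}. Then $K=X+\mathrm{const}$ and $\Lt[G]=0$.

(iii) In finite dimensions let $K_0$ and $\Dt_0$ be the Hamiltonian and the dissipator of the traceless
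rule. Then
\begin{equation}\label{highT}
 \min_{c\in\mathbb{R}}\|K-K_0-c\|\leq\beta\,\|K_0\|\,\|\Dt_0\|_A .
\end{equation}

(iv) If $\|\Lt_n-\Lt\|_A\to0$, then $\|G_n-G\|_{1,A}\to0$ and $\|K_n-K\|_A\to0$.

(v) Let $P_n$ be increasing finite-rank projections whose ranges form a dense subset of $\dom$, and let $\Lt_n$
be the truncation \eqref{trunc} of $\Lt$. Its thermal Hamiltonian is $P_nK_{G_n}P_n$, where
$\|G_n-G\|_{1,A}\to0$ and $\|K_{G_n}-K\|_A\to0$.
\end{mythm}

Thus the traceless rule is the high-temperature limit of the thermal one. The two can also agree exactly.
For a qubit with diagonal Hamiltonian and Lindblad operators $\sigma_\pm$ and $\sigma_z$, one has
$\alpha_\pm=0$ and real $\alpha_z$ in the Gibbs state, so that the sum in \eqref{Kexplicit} vanishes. The
Jaynes-Cummings results of Ref.~\cite{Colla2022} are therefore unchanged at every temperature.

The weak-coupling limit is preserved too. Suppose that $\Lt-\Ht_{H_S}$ is of order $g^2$ in $\|\cdot\|_A$,
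where $g$ is the coupling constant and $H_S$ the confining bare Hamiltonian. Then (iv) and \eqref{Lbound} give
$K=H_S+\mathrm{const}+\mathcal{O}(g^2)$.

Property (v) has no counterpart for the traceless rule. Take $H=(a^\dagger a)^2$, $A=\mathbb{I}+H$ and the single
Lindblad operator $L=a^\dagger a+a$, which gives a generator of the class \eqref{class}. On the first $n$ Fock
states the traceless rule sets $\alpha=(n-1)/2$ and produces the Hamiltonian
$H+\gamma(n-1)(a^\dagger-a)/4\im$, which diverges with $n$. The truncated thermal Hamiltonians converge.

\section{First and second law of thermodynamics}\label{sec:laws}

We now restore the time. We assume that $\Lt_t$ is confining and continuous in $\|\cdot\|_A$, and that
$\rho_S(t)$ is a solution of \eqref{tcl} which is continuously differentiable in $\trc$.
Let $K_S(t)$ be the thermal Hamiltonian of $\Lt_t$ and $G(t)$ its Gibbs state. By Theorem~\ref{thm:prop}(iv),
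$K_S(t)$ is continuous in $\|\cdot\|_A$.

Following Ref.~\cite{Colla2022} we put $U_S=\Tr\{K_S\rho_S\}$ and define work and heat by
\begin{align}
 \delta W_S(t)&=\int_0^t\Tr\{\rho_S(\tau)\,\mathd K_S(\tau)\},\label{work}\\
 \delta Q_S(t)&=\int_0^t\mathd\tau\,\Tr\{K_S(\tau)\dot\rho_S(\tau)\}.\label{heat}
\end{align}
The integrand of \eqref{heat} is continuous. Summation by parts shows that the Stieltjes sums for \eqref{work}
converge to $\Delta U_S-\delta Q_S$. We thus obtain the first law,
\begin{equation}
 \Delta U_S(t)=\delta W_S(t)+\delta Q_S(t).
\end{equation}
Only the dissipator contributes to the heat, as one sees by evaluating the trace in the eigenbasis of $K_S$.
Adding a continuous scalar function to $K_S$ shifts $\Delta U_S$ and $\delta W_S$ equally. It affects neither the heat
nor the entropy production $\Sigma_S=\Delta S_S-\beta\,\delta Q_S$.

The rate of entropy production in a state $\rho$ is
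\begin{equation}\label{rate}
 \sigma(\rho)=-\Tr\big\{\Lt[\rho](\ln\rho-\ln G)\big\}.
\end{equation}
This expression is certainly finite for \textit{test states}, by which we mean faithful states that differ from $G$
in finitely many matrix elements in its eigenbasis. In finite dimensions all faithful states are test states.

\begin{mythm}\label{thm:second}
(i) Let $\Lt$ be a generator and $G$ the Gibbs state of any confining observable. Then $\sigma(\rho)\geq0$ for all
test states if and only if $\Lt[G]=0$ and
\begin{equation}\label{koss}
 \bra{\phi}\Lt\big[\ket{\psi}\!\bra{\psi}\big]\ket{\phi}\geq0
 \quad\text{for all orthogonal }\psi,\phi\in\dom .
\end{equation}

(ii) Let the dynamics be P-divisible, i.e., $\rho_S(t)=\Phi_{t,s}[\rho_S(s)]$ with positive trace-preserving
linear maps $\Phi_{t,s}$. Suppose that $G(t)$ is an instantaneous fixed point, in the sense that for each $t$
\begin{equation}\label{fixed}
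 \big\|\ln\Phi_{t+h,t}[G(t)]-\ln G(t)\big\|_A=o(h)\quad\text{as } h\downarrow0 .
\end{equation}
Then $\Sigma_S(t)$ is nondecreasing.
\end{mythm}

The proof is given in Appendix~\ref{app-D}. In finite dimensions \eqref{fixed} is the same as $\Lt_t[G(t)]=0$,
and Kossakowski's conditions \eqref{koss} at all times are equivalent to P-divisibility
\cite{Kossakowski1972,Breuer2016}. Part (ii) therefore carries the second law of Ref.~\cite{Colla2022}, which builds
on Spohn's inequality \cite{Spohn1978}, over to infinite dimensions.

Part (i) supplies the converse. It shows that the fixed-point condition cannot be dropped from a
state-independent second law, whichever splitting is used. When that condition holds, every breakdown of
\eqref{koss} is revealed by a negative rate. The state which reveals it need not lie on a trajectory starting at
$t=0$, a distinction stressed in Ref.~\cite{Theret2026}.

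\section{Example}\label{sec:example}

We first consider finitely many bosonic modes with quadratures $R$. Let $H=\frac12R^{T}hR+b^{T}R$ with $h>0$, and
let the $L_k$ be linear in $R$, with rates of either sign. By \eqref{Kexplicit}, $K_\eta$ differs from $H$ by linear
terms that depend only on the mean $m=\Tr\{R\eta\}$. Lindblad operators of zero mean do not contribute to the
equation of motion of $\langle R\rangle$. Hence $m$ is a stationary point of that equation precisely when
$K_\eta$ is centered at $m$, which is the condition \eqref{selfcons}. By Theorem~\ref{thm:main} there is exactly one
such point, and
\begin{equation}\label{gauss}
 K_S=\tfrac12(R-m)^{T}h\,(R-m)
\end{equation}
for every value of $\beta$. Without linear driving we have $m=0$ and $K_S=H$. The Hamiltonian used for the undriven
mode in Ref.~\cite{Colla2025} is thereby derived from a variational principle.

With driving the two prescriptions differ. The exact generator of the Fano-Anderson model with a driven mode or a
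displaced thermal bath has the form \cite{Colla2025}
\begin{equation}\label{FA}
 \Lt_t=\Ht_{\omega a^\dagger a+fa^\dagger+f^*a}+\gamma(\bar n+1)\Dt_a+\gamma\bar n\Dt_{a^\dagger},
\end{equation}
with time-dependent coefficients. We assume $\omega>0$ and $\bar n>0$. Equation~\eqref{gauss} becomes
\begin{equation}
 K_S=\omega(a-z)^\dagger(a-z),\qquad z=-\frac{f}{\omega-\im\gamma/2},
\end{equation}
and the dissipator is that of \eqref{FA} with $a$ replaced by $a-z$.

We use the renormalized inverse temperature $\beta=\omega^{-1}\ln(1+1/\bar n)$ introduced in Ref.~\cite{Colla2025}.
The proof of Theorem~\ref{thm:second}(ii) is unchanged if such a continuous $\beta(t)$ is placed under the heat integral.
Displaced thermal states keep their form under \eqref{FA}. Their mean $u$ and thermal occupation $\nu$ obey
\begin{equation}
 \dot u=-(\im\omega+\gamma/2)(u-z),\qquad \dot\nu=\gamma(\bar n-\nu).
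\end{equation}
The state $G(t)$ has $u=z$ and $\nu=\bar n$, so it satisfies \eqref{fixed} for \textit{arbitrary} driving. The second law
therefore holds wherever $\gamma\geq0$.

For displaced thermal states, the rates obtained from $K_S$ and from the traceless choice
$\omega a^\dagger a+fa^\dagger+f^*a$ are, respectively,
\begin{align}
 \sigma&=\sigma_0+\beta\gamma\omega|u-z|^2,\\
 \sigma^{\mathrm{tl}}&=\sigma_0+\beta\gamma\big[\omega|u|^2+\mathrm{Re}(f^*u)\big],
\end{align}
where $\sigma_0=\gamma(\bar n-\nu)[\ln(1+1/\nu)-\beta\omega]$. For $\nu=\bar n$ and $u=-f/2\omega$ we find
$\sigma^{\mathrm{tl}}=-\beta\gamma|f|^2/4\omega$. The traceless choice thus gives a negative rate for any
nonzero force when $\gamma>0$, although all rates of the master equation are then positive.

The violation can even be permanent. For constant $\omega$, $\bar n$, $\gamma>0$ and $f=f_0e^{\im\Omega t}$, the
asymptotic state has $\nu=\bar n$ and $u=-f/(\omega+\Omega-\im\gamma/2)$. This gives
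\begin{equation}
 \sigma^{\mathrm{tl}}=-\beta\gamma\Omega|u|^2,\qquad
 \sigma=\frac{\beta\gamma\omega\Omega^2}{\omega^2+\gamma^2/4}|u|^2 .
\end{equation}
At resonance, $\Omega=-\omega$, the two agree up to a relative correction of order $\gamma^2/\omega^2$.
For $\Omega>0$ the traceless choice predicts a steady conversion of heat from a single bath into work, whereas the
thermal principle gives a positive rate. A different, input-output based reassignment of heat and work for driven
cavities has been proposed in Ref.~\cite{Schrauwen2025}.

\section{Conclusions and remarks}\label{sec:concl}

We have shown that minimal dissipation defines a unique effective Hamiltonian for infinite-dimensional systems,
provided that the dissipator is measured in the Gibbs state of that Hamiltonian. The result covers unbounded
generators with rates of any size and sign, and it rests on the antisymmetry \eqref{skew}. It leads to a first law
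and to a second law whose conditions are sharp. For a driven damped mode it removes negative entropy production
rates that are unrelated to memory effects.

The thermal principle modifies the original one, and in finite dimensions the two generally differ at $\beta>0$.
In particular, the thermal Hamiltonian is not linear in the generator and lacks the shift property.
Theorem~\ref{thm:nogo} shows that this is the price of covariance.

We finally note what has been assumed. We have taken the existence of the time-local master equation as given, and the
fixed-point condition remains a property of the model. We have also required confinement. A generator which is bounded as a
whole has only bounded $K_\eta$, and hence no Gibbs state in infinite dimensions. Lemma~\ref{lem:min} still applies to it, but
with a chosen reference state. For unbounded generators that are not confining we have proved uniqueness only, and it would be
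interesting to determine when a solution exists.

\appendix

\section{Obstructions to a covariant splitting}\label{app-A}

We prove Theorem~\ref{thm:nogo}. Equalities between Hamiltonians are understood up to additive constants unless the constant is
displayed.

(i) Suppose that such a rule exists. For commuting bounded Hermitian $X$ and $Y$, the map
$\rho\mapsto-\im(X\rho Y-Y\rho X)$ is a bounded generator. Its Hamiltonian $k(X,Y)$ is bilinear, antisymmetric and
covariant, and $k(X,\mathbb{I})=X$.

Let $P_1+P_2+P_3=\mathbb{I}$ be mutually orthogonal projections of infinite rank, and put $k=k(P_1,P_2)$.
If a unitary $U$ commutes with all $P_i$, then $UkU^\dagger=k+c$. Here $c=0$, because the spectrum of $k$ is compact.
Hence $k$ is a linear combination of the $P_i$, and we may write $k=x_1P_1+x_2P_2$. A unitary which exchanges $P_1$ and $P_2$
reverses the sign of $k$. It follows that
\begin{equation}
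 k(P_1,P_2)=x(P_1-P_2).
\end{equation}
The number $x$ is the same for all such triples, since they are unitarily equivalent.

Now take four mutually orthogonal projections of infinite rank with sum $\mathbb{I}$. Expanding $k(P_1,P_2+P_3)$ gives
$x(P_1-P_2-P_3)=x(2P_1-P_2-P_3)$, so that $x=0$. Returning to a triple, we conclude that
$P_1=k(P_1,\mathbb{I})=\sum_ik(P_1,P_i)$ is a constant. This is a contradiction.

(ii) Let $W_z$ be the displacement operator with $W_zaW_z^\dagger=a-z$. By \eqref{gauge} it transforms $\Lt_0$ into
$\Lt_{f(z)}$, where $f(z)=-(\omega-\im\gamma/2)z$. Covariance and the shift property then require
\begin{equation}
 W_zK(\Lt_0)W_z^\dagger=K(\Lt_0)+f(z)a^\dagger+f(z)^*a+c(z)
\end{equation}
for some real $c(z)$. Conjugating once more by $W_w$ produces terms symmetric in $z$ and $w$, together with the
term $-2\,\mathrm{Re}[f(z)w^*]$. The two conjugations commute, so this term must be symmetric too. However,
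\begin{equation}
 \mathrm{Re}[f(z)w^*]-\mathrm{Re}[f(w)z^*]=-\gamma\,\mathrm{Im}(zw^*),
\end{equation}
which does not vanish identically. \qed

\section{Derivation of the thermal dissipator of minimal norm}\label{app-B}

We begin with the existence of ensembles. Let $X$ be confining, with eigenvectors $e_m$, eigenvalues $E_m$ and Gibbs weights $p_m$.
Give the weight $p_m^2$ to $e_m$. For each ordered pair $m\neq n$ and each $r=0,1,2,3$, give the weight $p_mp_n/4$ to
$(e_m+\im^re_n)/\sqrt2$. The mean of this measure is $G[X]$, and $\overline{\|\psi\|_A^4}$ is finite because
$\sum_mp_mE_m^2<\infty$. An observable with zero expectation in all these vectors has zero matrix elements between the $e_m$.
It vanishes, since their span is dense in $\dom$.

\begin{proof}[Proof of Lemma~\ref{lem:min}]
Put $r(\psi,\phi)=-\mathrm{Im}\,\lambda_{\Lt-\Ht_{K_\eta}}(\psi,\phi)$. By \eqref{Keta} and $\Tr\{K_\eta\eta\}=0$, the average of $r$
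over $\phi$ vanishes for every $\psi$. By antisymmetry so does its average over $\psi$ for every $\phi$.
With $y(\psi)=\langle X-K_\eta\rangle_\psi$ we have
\begin{equation}
 -\mathrm{Im}\,\lambda_{\Lt-\Ht_X}(\psi,\phi)=r(\psi,\phi)-y(\psi)+y(\phi),
\end{equation}
while the real part does not depend on $X$. When we square and average, the cross terms with $r$ vanish, and
\eqref{pythagoras} follows. The variance is zero only if $y$ is almost surely constant, that is, only if $X-K_\eta$ is a constant.
\end{proof}

The next lemma provides the compactness that is needed in infinite dimensions.

\begin{mylem}\label{lem:compact}
Let $G$ be the Gibbs state of a confining observable $X$.

(a) There is a constant $C$ such that every state obeys
\begin{equation}\label{energy}
 \Tr\{A\rho\}\leq C\,[1+S(\rho\|G)].
\end{equation}
The sets $\{\rho:S(\rho\|G)\leq s\}$ lie in $\states$ and are compact in trace norm.

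(b) If $S(\rho_n\|G)\to0$, then $\|\rho_n-G\|_{1,A}\to0$.
\end{mylem}

\begin{proof}
After adding a constant we have $c_1A\leq X\leq c_2A$ with $c_1>0$. A measurement in the eigenbasis of $X$ does not increase the
relative entropy. The classical Gibbs variational inequality therefore gives, for $0<s<\beta$,
\begin{equation}\label{DV}
 s\,\Tr\{X\rho\}\leq S(\rho\|G)+\ln\Tr\{Ge^{sX}\}.
\end{equation}
The choice $s=\beta/2$ yields \eqref{energy}. The states with $\Tr\{A\rho\}\leq E$ form a compact set, because $A$ has compact
resolvent. Since the relative entropy is lower semicontinuous \cite{Wehrl1978}, (a) follows.

For (b), we let first $n\to\infty$ and then $s\to0$ in \eqref{DV}, and obtain $\limsup_n\Tr\{X\rho_n\}\leq\Tr\{XG\}$.
Pinsker's inequality gives $\|\rho_n-G\|_1\to0$. The positive operators $X^{1/2}\rho_nX^{1/2}$ thus converge weakly to
$X^{1/2}GX^{1/2}$, and by Fatou's lemma their traces converge to its trace. For positive trace-class operators these two facts imply
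convergence in trace norm \cite{DellAntonio1967}. As $A^{1/2}X^{-1/2}$ is bounded, (b) follows.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
We use the finite intersection argument familiar from minimax theory \cite{Fan1972}. For $\rho,\eta\in\states$ define
\begin{equation}
 M(\rho,\eta)=\Lambda(\rho,\eta)-TS(\rho)+TS(\eta).
\end{equation}
This function is antisymmetric, and it is convex in $\rho$. Since $K_\eta$ is confining and $\Lambda(\eta,\eta)=0$,
Eq.~\eqref{gibbs} gives
\begin{equation}\label{Mrel}
 M(\rho,\eta)=TS(\rho\|G[K_\eta])-TS(\eta\|G[K_\eta]).
\end{equation}
By Lemma~\ref{lem:compact}(a), each set $C_\eta=\{\rho\in\states:M(\rho,\eta)\leq0\}$ is compact.

Take finitely many states $\eta_1,\dots,\eta_n\in\states$. The real matrix $M(\eta_i,\eta_j)$ is antisymmetric, so the matrix game
it defines has value zero. By von Neumann's minimax theorem there is a probability vector $q$ with
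$\sum_iq_iM(\eta_i,\eta_j)\leq0$ for all $j$. By convexity, the state $\sum_iq_i\eta_i$ lies in every $C_{\eta_j}$.

The compact sets $C_\eta$ thus have the finite intersection property, and some state $G$ belongs to all of them.
By antisymmetry, $M(\rho,G)\geq0$ for all $\rho\in\states$. Inserting $\eta=G$ and $\rho=G[K_G]$ in \eqref{Mrel}, we find
$S(G\|G[K_G])\leq0$. Hence $G=G[K_G]$, and $K_G$ is a thermal Hamiltonian.
\end{proof}

\section{Properties of the thermal Hamiltonian}\label{app-C}

We prove Theorem~\ref{thm:prop}.

(i) Equation~\eqref{selfcons} is covariant if $A$ is conjugated along with $\Lt$. For independent systems we take $A=A_1+A_2$.
Equation~\eqref{Kexplicit} shows that $K_1+K_2$, whose Gibbs state is $G_1\otimes G_2$, solves \eqref{selfcons}.
Both claims now follow from uniqueness.

(ii) In the eigenbasis of $X$, with Gibbs weights $p_m$, the detailed balance condition \cite{Alicki1976} reads
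\begin{equation}\label{db}
 p_l\bra{e_i}\Dt\big[\ket{e_k}\!\bra{e_l}\big]\ket{e_j}
 =p_j\bra{e_k}\Dt\big[\ket{e_i}\!\bra{e_j}\big]\ket{e_l}^* .
\end{equation}
For $j=l$ it says that $\lambda_\Dt(\psi,e_j)$ is real for all $\psi$. Hence $\Dt$ does not contribute to
$\Lambda(\cdot,G[X])$, and $X$ solves \eqref{selfcons}. Setting $k=l$, summing over $l$ and using \eqref{tracecond} gives
$\Dt[G]=0$, and therefore $\Lt[G]=0$.

(iii) Let $\iota=\mathbb{I}/N$. We insert $\rho=\iota$ in \eqref{equil}, and use $\ln N-S(G)=S(G\|\iota)$ and Pinsker's inequality.
This gives
\begin{equation}
 T\|G-\iota\|_1^2\leq\Lambda(\iota,G)=\Tr\{K_0(\iota-G)\},
\end{equation}
so that $\|G-\iota\|_1\leq\beta\|K_0\|$. Up to a constant, $K_G-K_\iota$ is the observable that represents the form
$\Lambda(\cdot,G-\iota)$ of $\Dt_0$. The bound \eqref{Lbound} now yields \eqref{highT}.

(iv) Equations~\eqref{two}, \eqref{Lbound} and \eqref{energy} give
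\begin{equation}
 TS(G_n\|G)\leq C\,\|\Lt_n-\Lt\|_A\Tr\{AG\}\,[1+S(G_n\|G)].
\end{equation}
The relative entropy is finite by \eqref{gibbs}, so it tends to zero. By Lemma~\ref{lem:compact}(b), $\|G_n-G\|_{1,A}\to0$. Finally,
\begin{align}
 \|K_n-K\|_A\leq{}&\|\Lt_n-\Lt\|_A\|G_n\|_{1,A}\nonumber\\
 &+\|\Lt\|_A\|G_n-G\|_{1,A}\;\longrightarrow\;0 .
\end{align}

(v) For $\rho$ supported in the range of $P_n$ we define
\begin{equation}\label{trunc}
 \Lt_n[\rho]=P_n\Lt[\rho]P_n-\tfrac12\{Y_n,\rho\},
\end{equation}
where the Hermitian operator $Y_n$ is fixed by trace preservation. The anticommutator contributes only to the real part of
\eqref{amplitude}. The form of $\Lt_n$ is thus the restriction of $\Lambda$, and its thermal Hamiltonian is $P_nK_{G_n}P_n$.

By the density assumption there are states $\eta_n$ supported in the range of $P_n$ with $\|\eta_n-G\|_{1,A}\to0$.
Equation~\eqref{equil} for $\Lt_n$ gives $M(G_n,\eta_n)\leq0$, while for $\Lt$ it gives $M(G_n,G)=TS(G_n\|G)$.
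Subtracting, we obtain
\begin{equation}
 TS(G_n\|G)\leq\Lambda(G_n,G-\eta_n)+T[S(G)-S(\eta_n)].
\end{equation}
By \eqref{Lbound} and \eqref{energy}, the first term on the right is $o(1)[1+S(G_n\|G)]$. The second has a nonpositive upper limit,
because the entropy is lower semicontinuous. Hence $S(G_n\|G)\to0$, and we conclude as in (iv). \qed

\section{Derivation of the second law}\label{app-D}

We prove Theorem~\ref{thm:second}. We use the theorem of M\"uller-Hermes and Reeb \cite{Reeb2017} that, on separable Hilbert spaces,
$S(\Phi[\rho]\|\Phi[\eta])\leq S(\rho\|\eta)$ for every positive trace-preserving linear map $\Phi$.

Let $P$ project onto the first $n$ eigenvectors of $G$, and put $G^\perp=(\mathbb{I}-P)G$ and $w=\Tr\{PG\}$.
For some $n$, each test state has the form $\rho=\tau+G^\perp$, where $\tau$ is strictly positive on the range of $P$ and has trace $w$.
The operator $\ln\rho-\ln G$ is supported in this block. In finite dimensions we simply take $P=\mathbb{I}$.

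\textit{Necessity in (i).} Let $\rho=G+\epsilon\delta$, with $\delta$ Hermitian, traceless and supported in the block. Then
\begin{equation}
 \sigma(\rho)=-\epsilon\,\Tr\{J(P\Lt[G]P)\,\delta\}+\mathcal{O}(\epsilon^2).
\end{equation}
Here the derivative $J$ of the logarithm multiplies the matrix element $(i,j)$ by the positive number
$(\ln p_i-\ln p_j)/(p_i-p_j)$, read as $1/p_i$ if $p_i=p_j$. The linear term must vanish for all $\delta$.
Hence $J(P\Lt[G]P)=cP$, that is, $P\Lt[G]P=cPG$. The first diagonal element shows that $c$ does not depend on $n$, and
\eqref{tracecond} gives $c=0$. Thus $\Lt[G]=0$.

Next, let $\phi$ be a unit vector in the block. Let $\tau\geq0$ have trace $w$, and let its kernel within the block be $\mathbb{C}\phi$.
For $\rho_\epsilon=(1-\epsilon)\tau+\epsilon w\ket{\phi}\!\bra{\phi}+G^\perp$ we find
\begin{equation}
 \sigma(\rho_\epsilon)=\ln(1/\epsilon)\bra{\phi}\Lt[\tau+G^\perp]\ket{\phi}+\mathcal{O}(1).
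\end{equation}
The matrix element must therefore be nonnegative. By continuity this remains true for $\tau=w\ket{\psi}\!\bra{\psi}$,
where $\psi$ is any unit vector in the block orthogonal to $\phi$. We now let $n\to\infty$ at fixed $\psi$ and $\phi$, so that
$w\to1$ and $\|G^\perp\|_{1,A}\to0$. This proves \eqref{koss} for finite linear combinations of eigenvectors.
It extends to all orthogonal pairs in $\dom$ by approximation and orthogonalization.

\textit{Sufficiency in (i).} We lump the complement of the block into a single level, which is omitted if $P=\mathbb{I}$.
For a Hermitian $n\times n$ matrix $X$ and a real number $x$ we define
\begin{equation}
 \mathcal{M}[X\oplus x]=Y\oplus(-\Tr\,Y),\quad
 Y=P\Lt\Big[X+\frac{x\,G^\perp}{1-w}\Big]P .
\end{equation}
This map annihilates the trace, and it annihilates $\tilde G=PG\oplus(1-w)$.

We claim that $\Tr\{E'\mathcal{M}[E]\}\geq0$ for all mutually orthogonal rank-one projections $E$ and $E'$ of this direct sum.
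If both lie in the block, this is \eqref{koss}. If $E=0\oplus1$, it follows from \eqref{koss} applied to each eigenvector of $G^\perp$.
If $E'=0\oplus1$, it follows from \eqref{tracecond} and \eqref{koss}, since
\begin{equation}
 -\Tr\{P\Lt[E]\}=\sum_{m>n}\bra{e_m}\Lt[E]\ket{e_m}\geq0 .
\end{equation}
In finite dimensions this property implies that $e^{s\mathcal{M}}$ preserves the positive cone for $s\geq0$
\cite{Schneider1970,Kossakowski1972}. Composed with the projection onto the block-diagonal matrices, $e^{s\mathcal{M}}$ is a positive
trace-preserving map on the full matrix algebra.

With $\tilde\rho=\tau\oplus(1-w)$, the function $S(e^{s\mathcal{M}}[\tilde\rho]\|\tilde G)$ is therefore nonincreasing. Its derivative at $s=0$
is $-\sigma(\rho)$, because $\ln\tilde\rho-\ln\tilde G$ vanishes on the additional level. Hence $\sigma(\rho)\geq0$.

\textit{Part (ii).} Fix $t$ and write $G=G(t)$ and $G_h=\Phi_{t+h,t}[G]$. By \eqref{gibbs},
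\begin{align}
 \Sigma_S(t+h)&-\Sigma_S(t)=S(\rho_S(t)\|G)-S(\rho_S(t+h)\|G)\nonumber\\
 &+\beta\int_t^{t+h}\!\mathd\tau\,\Tr\{[K_S(t)-K_S(\tau)]\dot\rho_S(\tau)\}.
\end{align}
The integral is $o(h)$, since $K_S$ is continuous. The energy of $\rho_S$ is locally bounded, so \eqref{fixed} gives
\begin{align}
 S(\rho_S(t+h)\|G)&=S(\rho_S(t+h)\|G_h)+o(h)\nonumber\\
 &\leq S(\rho_S(t)\|G)+o(h).
\end{align}
The lower right Dini derivative of $\Sigma_S$ is thus nonnegative at every time. Moreover, $\Sigma_S$ is continuous, because
$\Tr\,e^{-sA}<\infty$ for all $s>0$ makes the entropy continuous on sets of bounded energy \cite{Wehrl1978}. A continuous function with
nonnegative lower right Dini derivative is nondecreasing. \qed

\begin{thebibliography}{99}

\bibitem{Landi2021} G.~T. Landi and M.~Paternostro, Rev. Mod. Phys. \textbf{93}, 035008 (2021).

\bibitem{Talkner2020} P.~Talkner and P.~H\"anggi, Rev. Mod. Phys. \textbf{92}, 041002 (2020).

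\bibitem{Colla2022} A.~Colla and H.-P. Breuer, Phys. Rev. A \textbf{105}, 052216 (2022), arXiv:2109.11893.

\bibitem{Hayden2022} P.~Hayden and J.~Sorce, J. Phys. A \textbf{55}, 225302 (2022), arXiv:2108.08316.

\bibitem{Colla2025} A.~Colla and H.-P. Breuer, \textit{Thermodynamic roles of quantum environments: From heat baths to work
reservoirs}, arXiv:2408.00649.

\bibitem{Parthasarathy1992} K.~R. Parthasarathy, \textit{An Introduction to Quantum Stochastic Calculus}
(Birkh\"auser, Basel, 1992), Theorem 30.16.

\bibitem{Fagnola2007} F.~Fagnola and V.~Umanit\`a, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{10}, 335 (2007).

\bibitem{vomEnde2024b} F.~vom Ende, \textit{From the Choi formalism in infinite dimensions to unique decompositions of generators of
completely positive dynamical semigroups}, arXiv:2401.14344.

\bibitem{vomEnde2024a} F.~vom Ende, \textit{Understanding and generalizing unique decompositions of generators of dynamical
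semigroups}, arXiv:2310.04037.

\bibitem{Nicacio2023} F.~Nicacio and R.~N.~P. Maia, \textit{Gauge quantum thermodynamics of time-local non-Markovian evolutions},
arXiv:2204.02966.

\bibitem{Theret2026} G.~Th\'eret, D.~Sugny, and C.~L. Latune, \textit{Entropy production versus memory effects in two-level open
quantum systems}, arXiv:2601.21930.

\bibitem{Hu1992} B.~L. Hu, J.~P. Paz, and Y.~Zhang, Phys. Rev. D \textbf{45}, 2843 (1992).

\bibitem{Zhang2012} W.-M. Zhang, P.-Y. Lo, H.-N. Xiong, M.~W.-Y. Tu, and F.~Nori, Phys. Rev. Lett. \textbf{109}, 170402 (2012).

\bibitem{Fishburn1982} P.~C. Fishburn, J. Math. Psychol. \textbf{26}, 31 (1982).

\bibitem{McKelvey1995} R.~D. McKelvey and T.~R. Palfrey, Games Econ. Behav. \textbf{10}, 6 (1995).

\bibitem{Lotidis2023} K.~Lotidis, P.~Mertikopoulos, and N.~Bambos, \textit{Learning in quantum games}, arXiv:2302.02333.

\bibitem{Jiang2011} X.~Jiang, L.-H. Lim, Y.~Yao, and Y.~Ye, Math. Program. \textbf{127}, 203 (2011).

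\bibitem{Kossakowski1972} A.~Kossakowski, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20}, 1021 (1972).

\bibitem{Breuer2016} H.-P. Breuer, E.-M. Laine, J.~Piilo, and B.~Vacchini, Rev. Mod. Phys. \textbf{88}, 021002 (2016).

\bibitem{Spohn1978} H.~Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).

\bibitem{Schrauwen2025} M.~Schrauwen, A.~Daniel, M.~Janovitch, and P.~P. Potts, \textit{A thermodynamic framework for coherently driven
systems}, arXiv:2505.08558.

\bibitem{Wehrl1978} A.~Wehrl, Rev. Mod. Phys. \textbf{50}, 221 (1978).

\bibitem{DellAntonio1967} G.~F. Dell'Antonio, Commun. Pure Appl. Math. \textbf{20}, 413 (1967).

\bibitem{Fan1972} K.~Fan, in \textit{Inequalities III}, edited by O.~Shisha (Academic Press, New York, 1972), p.~103.

\bibitem{Alicki1976} R.~Alicki, Rep. Math. Phys. \textbf{10}, 249 (1976).

\bibitem{Reeb2017} A.~M\"uller-Hermes and D.~Reeb, Ann. Henri Poincar\'e \textbf{18}, 1777 (2017).

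\bibitem{Schneider1970} H.~Schneider and M.~Vidyasagar, SIAM J. Numer. Anal. \textbf{7}, 508 (1970).

\end{thebibliography}

\end{document}
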